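\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAs}{Theorem A*}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hq}{/\!\!/}
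\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Fr}{Fr}

\title[Moduli Spaces of Handlebodies]{A Short Computation of the Stable Homology of Moduli Spaces of Handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botvinnik and Perlmutter showed that, for $n\geq 4$, the homology of $\BDiff((D^{n+1}\times S^n)^{\natural g},D^{2n})$ in the limit $g\to\infty$ is that of $Q_0BO(2n+1)\langle n\rangle_+$. We give a short proof, valid for $n\geq 3$ and for every $n$-connected tangential structure. Quillen's Theorem A takes the place of parametrized surgery, and the surgery move in the middle dimension is replaced by one commutative square of cobordisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
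Galatius and Randal-Williams \cite{GRW14} extended the Madsen--Weiss theorem \cite{MW} to manifolds of high even dimension. Botvinnik and Perlmutter \cite{BP}, prompted by a three-dimensional result of Hatcher, found the counterpart for handlebodies of dimension $2n+1\geq 9$. Fernandes \cite{F} has since generalized their theorem to manifold triads of dimension $2n+1\geq 7$, and reports that Krannich and Kupers had already treated handlebodies of dimension $7$.

The proofs in \cite{BP} and \cite{F} rest on parametrized surgery, in which explicit families of non-compact manifolds are glued into auxiliary models for the nerve of a cobordism category. Our aim is to prove the handlebody theorem without this machinery. Each geometric step below concerns discs in a single compact manifold.

\subsection{Main theorem}
Write $V_g=(D^{n+1}\times S^n)^{\natural g}$ and fix a disc $D^{2n}\subset\partial V_g$. Let $\Diff(V_g,D^{2n})$ be the group of diffeomorphisms that are the identity near this disc. Boundary connected sum with $V_1$ makes the classifying spaces into a direct system. We write $Q_0X_+$ for the base component of $\Omega^\infty\Sigma^\infty X_+$, and $X\langle n\rangle$ for the $n$-connected cover of $X$.

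\begin{thmA}
For $n\geq 3$ there is an integral homology equivalence
$$\hocolim_{g\to\infty}\BDiff(V_g,D^{2n})\longrightarrow Q_0BO(2n+1)\langle n\rangle_+ .$$
\end{thmA}

\subsection{Tangential structures}
Let $\theta:B\to BO(2n+1)$ be a fibration. A $\theta$-structure on a manifold is a bundle map from its tangent bundle, stabilized to rank $2n+1$, to $\theta^*\gamma^{2n+1}$. Fix one on $D^{2n}$. Let $\BDiff_\theta(V_g,D^{2n})$ be the homotopy quotient of the space of its extensions to $V_g$ by the group $\Diff(V_g,D^{2n})$. As in \cite{BP}, Theorem A is a special case of the following.

\begin{thmAs}
If $n\geq 3$ and $B$ is $n$-connected, there is an integral homology equivalence
$$\hocolim_{g\to\infty}\BDiff_\theta(V_g,D^{2n})\longrightarrow Q_0B_+ .$$
\end{thmAs}

From now on $n\geq 3$ and $B$ is $n$-connected.

\subsection{Cobordism categories and plan of the proof}
The objects of the cobordism category $\Cob$ are the compact $2n$-dimensional $\theta$-manifolds, possibly with boundary. A morphism $W:P\to P'$ is a compact $\theta$-manifold with $\partial W=P\cup F\cup P'$, where the \emph{free boundary} $F$ is a cobordism from $\partial P$ to $\partial P'$. We put $\partial_+W=F\cup P'$, and we denote classifying spaces of categories by $|-|$. Genauer's theorem \cite{Ge}, combined with \cite[Proposition 3.1]{GMTW}, states that
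\begin{equation}\label{eq:genauer}
|\Cob|\simeq\Omega^{\infty-1}\Sigma^\infty B_+ .
\end{equation}
This holds in all dimensions and for all $\theta$. It is also the starting point of \cite{BP}.

\begin{defn}\label{def:cats}
We use the following categories.
\begin{enumerate}
\item[(a)] $\cC$ is the variant of $\Cob$ in which an object has a marked disc $\delta=D^{2n-1}\subset\partial P$, and a morphism has a marked \emph{strip} $\delta\times[0,1]\subset F$ joining the marked discs of its ends. The $\theta$-structure on these is a fixed one. The $2n$-disc is an object, denoted $D$.
\item[(b)] $\cC^{a,b}\subset\cC$ consists of the $a$-connected objects, and of the morphisms $W:P\to P'$ between them for which $(W,P)$ is $b$-connected.
\item[(c)] $\cH^{k,l}\subset\cC^{n-1,n-1}$, for $k<n$ and $l\leq n$, consists of the objects for which $(P,\partial P)$ is $k$-connected, and of the morphisms between them for which $(W,\partial_+W)$ is $l$-connected.
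\item[(d)] $\cH=\cH^{n-1,n}$, and $\cM$ is the monoid $\cH(D,D)$.
\end{enumerate}
\end{defn}

\begin{thmB}
The inclusions and the forgetful functor induce weak equivalences
$$B\cM\simeq|\cH|\simeq|\cC^{n-1,n-1}|\simeq|\cC|\simeq|\Cob| .$$
\end{thmB}

The monoid $\cM$ turns out to be $\coprod_g\BDiff_\theta(V_g,D^{2n})$, so Theorem A* follows from Theorem B by group completion.

To pass from $\cC$ to $\cH$ we prove two criteria for shrinking a category, one for objects and one for morphisms. Both come from Quillen's Theorem A and the fact that discs of dimension at most $n$ in a $(2n+1)$-manifold are generically disjoint. To pass from $\cH$ to $\cM$ we show that the spaces $E(P)=\cH(P,D)\hq\cM$ are acyclic. The key is a relation $re\simeq rv$ between cobordisms, in which $e$ acts on $E(P)$ by a null-homotopic map and $v$ acts by the identity.

Apart from (\ref{eq:genauer}), general homotopy theory and elementary differential topology, we use two classical results on handle decompositions (Theorem \ref{thm:handles}). No result of \cite{BP}, \cite{F} or \cite{GRW14} is used, and neither is homological stability.

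\begin{remark}
Several ideas are borrowed. The plan of filtering $\Cob$ down to a monoid is that of \cite{BP}, following \cite{GRW14}. The half-discs of Section \ref{sec:monoid} are a version of the surgery data of \cite{BP}. Spaces of disjoint surgery data come from \cite{MW, GRW14}, and Proposition \ref{prop:mor} is a relative of the multiple surgeries of \cite{MW}. Lemma \ref{lem:cone} is a variant of the discretization arguments of \cite{GRW14, GRW18}; the need for transversality in the middle dimension is explained in \cite{BP}, after Galatius and Randal-Williams.

Our use of Theorem A is modelled on Quillen's resolution theorem \cite{Q73}. For surfaces, bordism spaces are resolved by arcs in a similar spirit in \cite{BSZ}. The acyclicity of $E(P)$ is analogous to Quillen's theorem on the stable homology of affine groups \cite{Q76}, and to the stable stability theorems of \cite{GRW17, F}. Composing a cobordism with its reflection, and inducting on homological degree, are devices from \cite{GRW17}. What we add is the pair of criteria in Section \ref{sec:criteria} and the argument of Section \ref{subsec:square}.
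\end{remark}

\subsection{Organization}
Section \ref{sec:cob} collects elementary facts about cobordisms. Section \ref{sec:criteria} proves the two criteria, and Section \ref{sec:surgery} applies them. Section \ref{sec:monoid} completes the proof of Theorem B, and Section \ref{sec:gc} deduces Theorems A* and A.

\section{Cobordisms and Their Cores}\label{sec:cob}

\subsection{Conventions}\label{subsec:conv}
We regard $\Cob$ and $\cC$ as $\infty$-categories in the usual way, which does not change their classifying spaces (compare \cite{St}). Thus $\cC(P,P')$ is the moduli space of $\theta$-cobordisms relative to $P$, $P'$ and the strip, and $W\simeq W'$ means that there is a path in this space. The morphism spaces of a subcategory are unions of path components.

Corners are rounded or introduced as needed. We write $M-K$ for the complement of an open tubular neighbourhood of $K$ in $M$. The marked disc and the strip are thickenings of a point and an arc, and all discs chosen below avoid them by general position.

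A cobordism is \emph{supported} in $U\subset P$ if it is a cylinder over the closure of $P\setminus U$. Gluing cobordisms side by side along cylindrical faces is a functor of all the pieces at once. We use this in two ways.
\begin{enumerate}
\item[(i)] Boundary connected sum at the marked discs and strips is a functor $\natural:\cC\times\cC\to\cC$ with unit $D$.
\item[(ii)] Commutative diagrams of shapes $I_1,\dots,I_m$, supported in disjoint parts of $P$, combine to a commutative diagram of shape $I_1\times\dots\times I_m$.
\end{enumerate}

The subcategories in Definition \ref{def:cats} are closed under $\natural$, because in the relevant range of degrees $\natural$ forms the wedge of the spaces involved. They are closed under composition because cobase change preserves connectivity. For instance, if $W=W_2W_1$ and $F_1$ is the free boundary of $W_1$, then $\partial_+W\to F_1\cup W_2\to W$ is a composite of cobase changes of $\partial_+W_2\to W_2$ and $\partial_+W_1\to W_1$.

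\begin{lemma}\label{lem:based}
The forgetful functor $U:\cC\to\Cob$ induces an equivalence $|\cC|\simeq|\Cob|$.
\end{lemma}
\begin{proof}
Let $L(P)=P\sqcup D$, marked in the new component. Any cobordism $\emptyset\to D$ gives a natural transformation $\mathrm{id}\to UL$. The identity of $\cC$ is equivalent to the functor that attaches $\delta\times[0,3]$ along $\delta\times\{0\}$ and marks $\delta\times\{3\}$. Cutting out $\delta\times(1,2)$ is a cobordism supported in the attached piece, so it gives a natural transformation $\mathrm{id}\to LU$.
\end{proof}

\subsection{Elementary cobordisms}
\begin{defn}
An \emph{elementary cobordism} $A$ out of $P$ is one of the following.
\begin{enumerate}
\item[(a)] A \emph{trace}: the cylinder $P\times[0,1]$ with finitely many disjoint handles attached to the interior of $P\times\{1\}$, and with an extension of the $\theta$-structure. Its \emph{core} is the union of the cores of the handles, prolonged to $P\times\{0\}$.
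\item[(b)] A \emph{restriction} $P\to P-K$, where $K\subset P$ is a finite disjoint union of neatly embedded discs. This is $P\times[0,1]$, with the neighbourhood of $K\times\{1\}$ counted as free boundary. Its \emph{core} is $K\times[0,1]$. We view this as a union of half-discs, with flat faces $K\times\{0\}$ in $P$ and curved faces in the free boundary.
\end{enumerate}
An \emph{$A$-core} in a morphism $W:P\to X$ is a neat embedding of the core of $A$ into $W$ that is the given one on $P$ and takes curved faces to $F$. A \emph{decoration} of it is an extension to an isomorphism of normal bundles, together with a path between the two resulting $\theta$-structures along the core, both standard on $P$.
\end{defn}

Let $A_1,A_2,\dots$ be elementary cobordisms out of $P$ with disjoint supports. For finite $S\subset\N$, performing those with $i\in S$ gives $A_S:P\to P_S$, and $S\mapsto P_S$ is a functor. Given $W:P\to X$, let $Y_i$ be the space of decorated $A_i$-cores in $W$. Let $Y_S\subset\prod_{i\in S}Y_i$ be the open subspace of pairwise disjoint tuples.

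\begin{lemma}\label{lem:fibre}
The homotopy fibre of $A_S^*:\cC(P_S,X)\to\cC(P,X)$ over $W$ is equivalent to $Y_S$, naturally in $S$.
\end{lemma}
\begin{proof}
By isotopy extension, the fibre is the space of embeddings $A_S\to W\setminus X$ that fix $P$ and respect free boundaries and strips, together with a path between the two $\theta$-structures. Now $A_S$ is the union of a collar of $P$ and a tubular neighbourhood of its core. Since spaces of collars and of tubular neighbourhoods are contractible, restricting to the core and its normal bundle is a weak equivalence.
\end{proof}

Let $\Fr$ be the frame bundle of $\theta^*\gamma^{2n+1}$. As $B$ is $n$-connected,
\begin{equation}\label{eq:frames}
O(m)\longrightarrow O(2n+1)\longrightarrow\Fr\quad\text{is $n$-connected for } n+1\leq m\leq 2n+1 .
\end{equation}

\begin{lemma}\label{lem:decorate}
\begin{enumerate}
\item[(a)] If $A$ is a restriction, the space of decorations of an $A$-core is contractible.
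\item[(b)] If $A$ is a trace with handles of index at most $n$, every $A$-core has a decoration.
\item[(c)] Every embedded sphere $S^a\subset P$ with $a<n$ has a normal framing for which the $\theta$-structure extends over the trace of the surgery.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the pair (half-disc, curved face) deformation retracts to the flat face and its boundary. In (b), the choices of a normal frame and a path of structures at a point of the core form a homotopy fibre of (\ref{eq:frames}), which is $(n-1)$-connected. So a section given on the boundary of the core extends over the core. For (c), fix a $\theta$-structure on $D^{a+1}\times D^{2n-a}$ and apply the same argument to $S^a$, with $m=2n-a$.
\end{proof}

\begin{lemma}\label{lem:excision}
Let $K$ be a finite disjoint union of neat discs of dimension $l\leq n$.
\begin{enumerate}
\item[(a)] If $K\subset P$, then $(P-K,\partial(P-K))$ and $(P,\partial P\cup K)$ have the same connectivity.
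\item[(b)] If $K\subset W$ and $\partial K\subset F$, the same holds for $(W-K,\partial_+(W-K))$ and $(W,\partial_+W\cup K)$.
\item[(c)] If $W=W_0r$ for the restriction $r:P\to P-K$, the same holds for $(W_0,\partial_+W_0)$ and $(W,\partial_+W)$. Up to homotopy, $W$ is $W_0$ with $(2n-l)$-cells attached.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to homotopy, the second pair arises from the first by attaching one normal disc for each component of $K$ to both spaces. These cells have dimension at least $2n-l\geq3$. They therefore change neither the fundamental groupoids nor, by excision, the relative homology with local coefficients. Apply the relative Hurewicz theorem.
\end{proof}

\section{Contractibility of Spaces of Cores}\label{sec:criteria}

Let $\cI$ be the poset of non-empty finite subsets of $\N$. It is directed, hence contractible. The symbol $\hocolim_S$ denotes a homotopy colimit over $\cI^{\mathrm{op}}$.

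\subsection{A cone lemma}
\begin{lemma}\label{lem:cone}
Let $Y_1,Y_2,\dots$ be spaces. Let $\perp$ be an open symmetric relation on $\coprod Y_i$ that never relates two points of the same $Y_i$, and let $Y_S\subset\prod_{i\in S}Y_i$ consist of the pairwise related tuples. Suppose that some subset $\cD\subset\coprod Y_i$ has the following property.
\begin{enumerate}
\item[$(*)$] If $x\in Y_S$, with $S$ possibly empty, and $y_1,\dots,y_m\in\cD$ are related to all entries of $x$, with $m\geq0$, then some $y\in\cD$ is related to all entries of $x$ and to all $y_j$.
\end{enumerate}
Then $\hocolim_SY_S$ is weakly contractible.
\end{lemma}
\begin{proof}
The homotopy colimit is the realization $|Y|$ of the semi-simplicial space $p\mapsto\coprod_{|S|=p+1}Y_S$. Let $L$ be the simplicial complex of pairwise related finite subsets of the set $\cD$. For $x\in Y_S$, let $L_x$ be the full subcomplex on the vertices related to all entries of $x$. By $(*)$, each finite subcomplex of $L_x$ lies in a cone in $L_x$. So $L_x$ is contractible, and so is $L$.

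For a simplex $\sigma$ of $L$, the set $Y_S^\sigma=\{x\in Y_S:\sigma\in L_x\}$ is open. We use \cite[Theorem A.3.1]{HA}: a space is the homotopy colimit of a diagram of open subsets if, for each point, the indices of the sets containing it span a contractible category. Here that category is the poset of simplices of $L_x$. Hence $\hocolim_\sigma Y_S^\sigma\simeq Y_S$, and
$$\hocolim_\sigma|Y^\sigma|\longrightarrow|Y|$$
is a weak equivalence. A point of the source is a point of a simplex $x$ together with a point of a simplex $\sigma$ of $L_x$. Move linearly from the first to the second inside the simplex $x\cup\sigma$ of $|Y|$. This deforms our weak equivalence to a map that factors through $|L|\simeq *$.
\end{proof}

\begin{corollary}\label{cor:small}
In the setting of Lemma \ref{lem:fibre}, suppose that the cores have dimension at most $n$. Let $Y_i'\subset Y_i$ be unions of path components, non-empty for all large $i$, and put $Y_S'=Y_S\cap\prod_{i\in S} Y_i'$. Then $\hocolim_SY_S'\simeq *$.
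\end{corollary}
\begin{proof}
Let $\perp$ mean that two cores have different indices and are disjoint, and take $\cD=\coprod Y_i'$. Given finitely many cores, choose a point of $Y_i'$ for a large unused $i$. A small isotopy relative to $P$ makes it disjoint from them, since $n+n<2n+1$.
\end{proof}

In the next two propositions $\cG'\subset\cG$ are subcategories of $\cC$. By Quillen's Theorem A \cite{Q73}, \cite[Theorem 4.1.3.1]{HTT}, the map $|\cG'|\to|\cG|$ is an equivalence if $\hocolim_{X\in\cG'}\cG(P,X)$ is contractible for all $P\in\cG$. The same is true if $\hocolim_{X\in\cG'^{\mathrm{op}}}\cG(X,P)$ is contractible for all $P\in\cG$.

\subsection{A criterion for objects}
\begin{proposition}\label{prop:obj}
Let $\cG'\subset\cG$ be full. Suppose that each $P\in\cG$ has disjointly supported elementary cobordisms $A_1,A_2,\dots$, with cores of dimension at most $n$, such that:
\begin{enumerate}
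\item[(i)] the diagram $S\mapsto P_S$ lies in $\cG$, and $P_S\in\cG'$ for $S\neq\emptyset$;
\item[(ii)] each $W\in\cG(P,X)$ with $X\in\cG'$ contains a decorated $A_i$-core for every $i$;
\item[(iii)] whenever such a $W$ is written as $W_0A_S$, the morphism $W_0$ lies in $\cG$.
\end{enumerate}
Then $|\cG'|\simeq|\cG|$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:fibre} and Corollary \ref{cor:small}, the map $\hocolim_S\cG'(P_S,X)\to\cG(P,X)$ has contractible homotopy fibres for all $X\in\cG'$. A representable functor has contractible homotopy colimit, so
\[\hocolim_{X\in\cG'}\cG(P,X)\simeq\hocolim_S\hocolim_{X\in\cG'}\cG'(P_S,X)\simeq|\cI|\simeq * .\qedhere\]
\end{proof}

\subsection{A criterion for morphisms}
Here a surgery on a cobordism consists of replacing a standard piece $u$ by another piece $u'$.

\begin{proposition}\label{prop:mor}
Let $\cG'\subset\cG$ have the same objects and be closed under $\natural$. Let $u,u':D\to Q$ be morphisms of $\cG'$, where $u$ is elementary with core of dimension at most $n$. Suppose that, for all objects $X,P$ of $\cG$:
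\begin{enumerate}
\item[(i)] a morphism $W_0\in\cC(X\natural Q,P)$ lies in $\cG$, respectively $\cG'$, whenever $W_0\circ(X\natural u)$ does;
\item[(ii)] each $W\in\cG(X,P)$ can be written, for all large $i$, as $W_0\circ(X\natural u^{\natural i})$ with $W_0\circ(X\natural u'^{\natural i})$ in $\cG'$.
\end{enumerate}
Then $|\cG'|\simeq|\cG|$.
\end{proposition}
\begin{proof}
Fix $P$. Let $\cE$ be the comma category of pairs $(X,W)$ with $W\in\cG(X,P)$, whose morphisms are taken from $\cG'$. We must show that $|\cE|\simeq *$. The full subcategory $\cE'$ on the pairs with $W$ in $\cG'$ has the terminal object $(P,\mathrm{id})$, so $|\cE'|\simeq *$.

Choose disjoint half-balls $D_1,D_2,\ldots$ at the boundary of $D$, away from $\delta$. Place $u_i=u^{\natural i}$ and $u_i'=u'^{\natural i}$ in $D_i$, and call their common target $Q_i$. Through $X\simeq X\natural D$ they act on every object $X$, naturally in $X$. Thus for finite $T$ we have $u_T,u'_T:X\to X_T$.

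For $T\in\cI$, let $\cN_T(X)\subset\cG(X_T,P)$ consist of those $W_0$ for which
$$W_0\,u'_i\,u_{T\setminus i}\ \text{ lies in $\cG'$ for every } i\in T .$$
This is contravariant in $X\in\cG'$, and in $T$ by means of the $u_i$. By (i) and Lemma \ref{lem:fibre}, the fibre of $u_T^*:\cG(X_T,P)\to\cG(X,P)$ over $W$ is $Y_T$. The $i$th condition above depends only on the path component of the $i$th core, and by (ii) it can be met for all large $i$. Corollary \ref{cor:small} gives
\begin{equation}\label{eq:resolution}
\hocolim_T\cN_T(X)\simeq\cG(X,P).
\end{equation}

Order the pairs $S\subset T$ in $\cI$ by $(S,T)\leq(S',T')$ if $S'\subset S$ and $T\subset T'$. Let $\cJ$ be the category of elements of the functor $(S,T,X)\mapsto\cN_T(X)$. There are three functors $\cJ\to\cE$, with values on $(S,T,X,W_0)$ given by
$$\Phi_0=(X,\,W_0u_T),\qquad\Phi_1=(X_T,\,W_0),\qquad\Phi_2=(X_{T\setminus S},\,W_0u'_S),$$
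and natural transformations $\Phi_0\to\Phi_1\leftarrow\Phi_2$. To construct them, use in $D_i$ the commutative diagram
$$\xymatrix@C=3.5em@R=1.5em{
& i\notin T & i\in T\setminus S & i\in S\\
\Phi_0: & D_i\ar@{=}[r]\ar@{=}[d] & D_i\ar[d]^{u_i} & D_i\ar@{=}[l]\ar[d]^{u_i}\\
\Phi_1: & D_i\ar[r]^{u_i} & Q_i & Q_i\ar@{=}[l]\\
\Phi_2: & D_i\ar[r]^{u_i}\ar@{=}[u] & Q_i\ar@{=}[u] & D_i\ar[l]_{u_i'}\ar[u]_{u_i'}
}$$
As $(S,T)$ increases, an index either stays in its column or moves to the middle one. So by Section \ref{subsec:conv} these diagrams combine to three functors $\cJ\to\cG'$ and two natural transformations. The middle functor maps to $P$ by $W_0$, and this lifts everything to $\cE$.

Passing from $T$ to pairs $S\subset T$ is edgewise subdivision, which does not change homotopy colimits. Hence $|\Phi_0|$ is an equivalence, by (\ref{eq:resolution}). On the other hand, $\Phi_2$ lands in $\cE'$. Indeed, for $i\in S$ the morphism $W_0u_i'$ lies in $\cG'$ by (i), and therefore so does $W_0u'_S$. The equivalence $|\Phi_0|\simeq|\Phi_2|$ is thus null-homotopic, and $|\cE|\simeq *$.
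\end{proof}

\begin{remark}
Both propositions have mirror images, with the same proofs, in which all arrows are reversed and elementary cobordisms end at the given object.
\end{remark}

\section{Surgery on Objects and Morphisms}\label{sec:surgery}

We have $\cC=\cC^{-1,-1}$ and $\cC^{n-1,n-1}=\cH^{0,0}$. So the two theorems of this section give $|\cH|\simeq|\cC^{n-1,n-1}|\simeq|\cC|$.

\subsection{Surgery on the interior}
\begin{theorem}\label{thm:interior}
For $0\leq a\leq n-1$, we have $|\cC^{a,a}|\simeq|\cC^{a-1,a}|\simeq|\cC^{a-1,a-1}|$.
\end{theorem}
\begin{proof}
We use the mirror images of the two criteria.

\emph{Morphisms.} Let $Q=D\#(S^a\times S^{2n-a})\simeq S^a\vee S^{2n-a}$. Let $u,u':Q\to D$ be the traces of the surgeries on $S^{2n-a}$ and on $S^a$ respectively. The space $u\cup_Qu'$ is contractible. So the bundle obtained by gluing the two tangent bundles along $TQ\oplus\mathbb{R}$ is trivial, which gives compatible $\theta$-structures on $Q$, $u$ and $u'$. Both morphisms lie in $\cC^{a-1,a}$. Read backwards, $u$ is the trace of a trivially attached $a$-handle.

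Composing with $u$ attaches a cell of dimension $2n+1-a\geq n+2$, which proves condition (i) of Proposition \ref{prop:mor}. For (ii), note that a morphism $W$ of $\cC^{a-1,a-1}$ is compact and $(a-1)$-connected. So for all large $i$ there are $i$ elements generating $\pi_a(W)$; if $a=0$ we mean points meeting every component. A $u$-core, closed up by the standard disc spanning its boundary, is an $a$-sphere in $W$. By general position and Lemma \ref{lem:decorate}(b), the generators are represented by disjoint decorated $u$-cores. Removing the copies of $u$ does not change $\pi_j$ for $j\leq a$, and inserting $u'$ attaches $(a+1)$-cells along the generators. The result is $a$-connected and has an $(a-1)$-connected source, so it lies in $\cC^{a-1,a}$.

\emph{Objects.} Let $P$ be $(a-1)$-connected. Choose finitely many disjoint embedded spheres generating $\pi_a(P)$, or joining up its components if $a=0$. Frame them by Lemma \ref{lem:decorate}(c) and take infinitely many disjoint parallel copies of this system. Let $A_i$ be the trace of the surgery on the $i$th copy, read as a cobordism ending at $P$. For $S\neq\emptyset$ the manifold $A_S$ is $a$-connected. It is built from $P_S$ with handles of index $2n-a\geq a+2$, so $P_S$ is $a$-connected too. All morphisms in the diagram consist of such handles, which gives condition (i) of Proposition \ref{prop:obj}.

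Let $W:X\to P$ lie in $\cC^{a-1,a}$, with $X$ being $a$-connected. Then $W$ is $a$-connected, so the spheres bound discs in $W$. These have dimension $a+1\leq n$, so they can be disjointly embedded and decorated. This is (ii). If $W=A_SW_0$, then $W$ is $W_0$ with $(2n-a)$-cells attached. Hence $W_0$ is $a$-connected, which gives (iii).
\end{proof}

\subsection{Handle subtraction}
The morphisms of $\cC^{n-1,n-1}$ are exactly the $(n-1)$-connected cobordisms between its objects. We need one more observation. Let $(Z,Z')$ be a $(k-1)$-connected finite CW pair, with $k\geq1$ and $Z$ being $2$-connected. Then $\pi_k(Z,Z')$ is finitely generated, or finite if $k=1$, since it equals $\pi_{k-1}(Z')$ for $k\leq2$ and $H_k(Z,Z')$ for $k\geq3$. Adjoining generating discs to $Z'$ (all classes, if $k=1$) makes the pair $k$-connected, and adjoining further $k$-discs keeps it so.

\begin{theorem}\label{thm:subtract}
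We have $|\cH^{k-1,k}|\simeq|\cH^{k-1,k-1}|$ for $1\leq k\leq n$, and $|\cH^{k,k}|\simeq|\cH^{k-1,k}|$ for $1\leq k\leq n-1$.
\end{theorem}
\begin{proof}
\emph{Morphisms.} Let $u:D\to Q$ be the restriction along a standard $(k-1)$-disc. As a manifold, $u$ is $D^k\times D^{2n+1-k}$, with $Q=D^k\times S^{2n-k}$. Put
$$u'=u-(D^k\times\{0\})\cong D^{k+1}\times S^{2n-k} .$$
Then $Q$, $u$ and $u'$ lie in $\cH^{k-1,k}$. Condition (i) of Proposition \ref{prop:mor} follows from Lemma \ref{lem:excision}(c), because the cells attached have dimension $2n+1-k\geq n+1$.

For (ii), let $W:X\to P$ lie in $\cH^{k-1,k-1}$. Both maps $F\to\partial_+W\to W$ are $(k-1)$-connected, the first being a cobase change of $\partial P\to P$. For large $i$, choose $i$ generators of $\pi_k(W,F)$, based near the strip. The flat face of a $u$-core can be pushed into $F$ in a standard way, and the core then becomes homotopic to the disc $D^k\times\{0\}$. By general position and Lemma \ref{lem:decorate}(a), we can therefore write $W\simeq W_0\circ(X\natural u^{\natural i})$ so that the union $K$ of the $i$ discs $D^k\times\{0\}$ represents the generators. Then $(W,F\cup K)$ is $k$-connected, and hence so is $(W,\partial_+W\cup K)$. Replacing $u$ by $u'$ produces $W-K$, which lies in $\cH^{k-1,k}$ by Lemma \ref{lem:excision}(b).

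\emph{Objects.} Let $k<n$ and $P\in\cH^{k-1,k}$. Choose disjoint neat $k$-discs $K\subset P$ such that $(P,\partial P\cup K)$ is $k$-connected. Let $A_i$ be the restrictions along disjoint parallel copies $K_i$ of $K$. The codimension is $2n-k\geq n+1$, so removing these discs, or cores over them, preserves $(n-1)$-connectivity. Also $\partial_+r\to r$ is a homotopy equivalence for every restriction $r$. Thus parts (a) and (c) of Lemma \ref{lem:excision} give conditions (i) and (iii) of Proposition \ref{prop:obj}.

Let $W:P\to X$ lie in $\cH^{k-1,k}$, with $X\in\cH^{k,k}$. Now both maps $F\to\partial_+W\to W$ are $k$-connected. So each disc of $K_i$ is the flat face of a map of a half-disc into $W$ with curved face in $F$. Since $k+1\leq n$, general position turns these maps into an $A_i$-core. With Lemma \ref{lem:decorate}(a), this proves (ii).
\end{proof}

\section{Reduction to a Monoid}\label{sec:monoid}

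The remaining part of Theorem B is the following.

\begin{theorem}\label{thm:monoid}
The map $B\cM\to|\cH|$ is a weak equivalence.
\end{theorem}

We use these two classical results.

\begin{theorem}\label{thm:handles}
Let $N$ be a compact connected smooth manifold of dimension $m\geq6$.
\begin{enumerate}
\item[(a)] {\rm(Smale \cite{Sm})} If $N$ and $\partial N\neq\emptyset$ are simply connected, and $\widetilde H_*(N)$ is free and concentrated in degree $n$, then $N$ is a disc with $n$-handles attached.
\item[(b)] {\rm(Wall \cite[Theorem 3]{Wa})} If $N'\subset\partial N$ is compact of codimension zero and $(N,N')$ is $j$-connected, with $j\leq m-4$, then $N$ is built from a collar of $N'$ with handles of index greater than $j$.
\end{enumerate}
\end{theorem}

\subsection{Resolution by half-discs}
Fix $P\in\cH$. Both $P$ and $\partial P$ are simply connected, and $H^j(P)\cong H_{2n-j}(P,\partial P)=0$ for $j>n$. By Theorem \ref{thm:handles}(a), $P$ is $D$ with $n$-handles attached away from $\delta$. Write the union of the handles as $K\times D^n$, where $K$ is the union of the cocores. Choose disjoint balls $U_1,U_2,\ldots$ in the interior of $D^n$, with centres $c_i$, and put $K_i=K\times\{c_i\}$.

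Let $r_i$ be the restriction along $K_i$, supported in $K\times U_i$. We obtain morphisms $r_S:P\to P_S$, and $P_{\{i\}}\simeq D$. For $|S|>1$ the object $P_S$ need not lie in $\cH$, so we define
$$\cN_S=\{W_0\in\cC(P_S,D)\;:\;W_0r_S\in\cH(P,D)\}.$$
The monoid $\cM$ acts on this diagram by postcomposition.

\begin{proposition}\label{prop:halfdiscs}
The map $\hocolim_S\cN_S\to\cH(P,D)$ is a weak equivalence.
\end{proposition}

The cores now have dimension $n+1$, so Corollary \ref{cor:small} does not apply. We prove the proposition in Section \ref{subsec:disjunction}, and first deduce the theorem from it.

\subsection{Proof of Theorem \ref{thm:monoid}}\label{subsec:square}
Let $E(P)=\cH(P,D)\hq\cM$. This is a contravariant functor on $\cH$, and $E(D)\simeq *$. It suffices to prove that every $E(P)$ is acyclic. For then
$$B\cM\simeq\hocolim_{P\in\cH^{\mathrm{op}}}E(P)\longrightarrow|\cH|$$
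is a homology equivalence between connected spaces, and both are $H$-spaces under $\natural$.

We define two endomorphisms of $P$, supported in $K\times U_i$. Both inherit their $\theta$-structures from the cylinder.

The first is $e_i=(P\times[0,1])-(K_i\times\{\tfrac12\})$. Cutting at height $\tfrac12$ factors it as $r_i:P\to P_{\{i\}}$ followed by the reflection of $r_i$. The reflection is a cylinder with $n$-handles attached, so both factors lie in $\cH$. Since $P_{\{i\}}\simeq D$,
\begin{equation}\label{eq:e}
e_i^*:E(P)\to E(P)\ \text{ is null-homotopic.}
\end{equation}

The second, $v_i$, is obtained from $P\times[0,1]$ by removing one small unknotted neat $n$-disc for each component of $K$, near a point of the free boundary of that component. As $\partial P$ is connected, these discs can be slid next to the strip. So $v_i\simeq P\natural V$ for some $V\in\cM$. Now $W\circ(P\natural V)\simeq(D\natural V)\circ W$, and $D\natural V$ is a natural endomorphism of the identity functor of the one-object category $\cM$. It gives a natural transformation from the identity of the comma category $P\downarrow\cM$ to the functor $(P\natural V)^*$. The classifying space of this comma category is $E(P)$, so
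\begin{equation}\label{eq:v}
v_i^*:E(P)\to E(P)\ \text{ is homotopic to the identity.}
\end{equation}

The composite $r_ie_i$ is $r_i$ with $K_i\times\{\tfrac12\}$ removed. Inside $r_i$, these discs are the flat faces of the half-discs $K_i\times[\tfrac12,1]$, whose curved faces lie in the free boundary. Shrinking the half-discs isotopes $K_i\times\{\tfrac12\}$ to the small discs that define $v_i$. This isotopy is a commutative square, supported in $K\times U_i$:
$$\xymatrix{
P\ar[r]^{e_i}\ar[d]_{v_i} & P\ar[d]^{r_i}\\
P\ar[r]^-{r_i} & P_{\{i\}} .
}$$

Combine these squares for $i\in[m]=\{1,\dots,m\}$. The top rows give a cube with all vertices $P$ and edges $e_i$. The bottom rows give the cube $S\mapsto P_S$. The columns give a map from the first cube to the second, which at the vertex $S$ is $r_Sv_{[m]\setminus S}$. Precomposition with this morphism sends $\cN_S$ into $\cH(P,D)$. Let $\cI_m$ be the poset of non-empty subsets of $[m]$. Mapping into $D$ and taking homotopy orbits, we get a commutative square
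$$\xymatrix@C=4em{
\displaystyle\hocolim_{S\in\cI_m^{\mathrm{op}}}\ \cN_S\hq\cM\ar[r]\ar[d]_{\alpha_m} & \displaystyle\hocolim_{S\in\cI_m^{\mathrm{op}}}\ E(P)\ar[d]^{\beta_m}\\
E(P)\ar[r]^{v_{[m]}^*} & E(P).
}$$
The restriction of $\beta_m$ to the term indexed by $S$ is $e_S^*$, which is null-homotopic by (\ref{eq:e}).

The space $E(P)$ is non-empty, since it contains $r_1$. Let $q\geq0$ and suppose that $\widetilde H_j(E(P))=0$ for $j<q$. As $\cI_m$ is contractible, there is a spectral sequence from $H_p(\cI_m^{\mathrm{op}};\widetilde H_j(E(P)))$ to the reduced homology of the upper right corner. It shows that $\widetilde H_q$ of that corner is generated by the images of the individual terms. Hence $\beta_m$ vanishes on $\widetilde H_q$.

By Proposition \ref{prop:halfdiscs}, any $z\in\widetilde H_q(E(P))$ lies in the image of $\alpha_m$ for some $m$. The square shows that $v_{[m]}^*z=0$, and (\ref{eq:v}) gives $z=0$. By induction on $q$, the space $E(P)$ is acyclic. \qed

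\subsection{Proof of Proposition \ref{prop:halfdiscs}}\label{subsec:disjunction}
Fix $W\in\cH(P,D)$. By Lemma \ref{lem:fibre} we must show that $\hocolim_SY_S\simeq *$. By Lemma \ref{lem:decorate}(a) we may forget decorations. We also enlarge $Y_i$ by allowing the flat faces to be $K\times\{c\}$ for any $c$ in the interior of $U_i$. This does not change the homotopy types: by isotopy extension, the new $Y_S$ fibres over a product of open balls, with the old one as a fibre.

Run through a countable base of $\coprod Y_i$, and in each basic open set choose a core in general position with respect to those already chosen. This gives a dense subset $\cD$ whose members have disjoint flat faces, meet transversally in pairs, and have no triple points. We verify condition $(*)$ of Lemma \ref{lem:cone}, with $\perp$ as before.

Let $Z$ be the union of the entries of $x$ and of $y_1,\dots,y_m$. These half-discs are in general position, because the entries of $x$ meet none of the others. Choose an unused index $i$. Since $\cD$ is dense and disjointness is open, it suffices to find one $r_i$-core disjoint from $Z$.

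Each half-disc deformation retracts to its flat face, and meets the others in a compact $1$-manifold disjoint from $P$. By Mayer--Vietoris, $H^j(P\cup Z,P)=0$ for $j\geq3$. Also $H^j(W,P)\cong H_{2n+1-j}(W,\partial_+W)=0$ for $j>n$. Since $n\geq3$, the exact sequence of the triple gives
$$H^j(W,P\cup Z)=0\qquad\text{for } j>n .$$

Let $F'$ be the closure of the complement of the strip in $F$. The target of $W$ is a disc, so $F'$ is a deformation retract of $\partial_+W$ and is simply connected. Let $N$ be the complement in $W$ of a thin open regular neighbourhood of $Z$. Put $\partial_+N=N\cap F'$, and let $\partial_-N$ be the closure of the rest of $\partial N$. Both $N$ and $\partial_+N$ are simply connected, because $Z$ has codimension $n\geq3$. Duality and excision give
$$H_j(N,\partial_+N)\cong H^{2n+1-j}(N,\partial_-N)\cong H^{2n+1-j}(W,P\cup Z)=0\qquad\text{for } j\leq n .$$
So $(N,\partial_+N)$ is $n$-connected.

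As $n\leq(2n+1)-4$, Theorem \ref{thm:handles}(b) applies. Read upside down, it builds $N$ from $\partial_-N\times[0,1]$ with handles of index at most $n$. The attaching spheres have dimension at most $n-1$ and lie in $2n$-manifolds. So they can be moved, one after another, off the $n$-dimensional submanifold $K_i\times\{1\}$. Then $K_i\times[0,1]\subset N$ has its curved faces in $\partial_+N$, and it is the required core. \qed

\medskip
Lemma \ref{lem:based} and Theorems \ref{thm:interior}, \ref{thm:subtract} and \ref{thm:monoid} together prove Theorem B.

\section{Group Completion}\label{sec:gc}

\subsection{The structure of the monoid}
\begin{proposition}\label{prop:structure}
We have $\cM\simeq\coprod_{g\geq0}\BDiff_\theta(V_g,D^{2n})$, and each summand is path connected.
\end{proposition}
\begin{proof}
In a morphism $W:D\to D$, the two ends and the strip form a disc $D^{2n}\subset\partial W$. So $\cC(D,D)$ is the moduli space of $\theta$-manifolds with such a disc, and composition is boundary connected sum. Each $V_g$ is parallelizable and satisfies the conditions defining $\cM$.

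Conversely, let $W\in\cM$. It is $(n-1)$-connected, its boundary is simply connected, and $H^j(W,D)\cong H_{2n+1-j}(W,\partial_+W)=0$ for $j>n$. By Theorem \ref{thm:handles}(a), $W$ is a disc with some number $g$ of $n$-handles attached away from $D^{2n}$. The attaching $(n-1)$-spheres form a trivial link in $S^{2n}$, by general position. So $W$ is a boundary connected sum of linear $D^{n+1}$-bundles over $S^n$. These are stably trivial because $\pi_n(B)=0$, and therefore trivial because their rank exceeds $n$. Thus $W\cong V_g$ relative to $D^{2n}$.

Two $\theta$-structures on $V_g$ relative to $D^{2n}$ can be made to agree on the $0$-handle. They then differ by one element of $\pi_n(\Fr)$ on each handle $D^n\times D^{n+1}$. Let $\phi:D^n\to O(n+1)$ be the identity matrix near $\partial D^n$. The diffeomorphism $(x,y)\mapsto(x,\phi(x)y)$ of a handle changes the corresponding element by the image of $[\phi]$. By (\ref{eq:frames}), the map $\pi_n(O(n+1))\to\pi_n(\Fr)$ is onto. So $\Diff(V_g,D^{2n})$ acts transitively on homotopy classes of $\theta$-structures.
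\end{proof}

\subsection{Proofs of Theorems A* and A}
The functor $\natural$ gives $\cM$ a second multiplication compatible with composition, so $\cM$ is homotopy commutative by the Eckmann--Hilton argument. For such a monoid, the group completion theorem \cite{MS} states that $\cM\to\Omega B\cM$ induces an isomorphism $H_*(\cM)[\pi_0(\cM)^{-1}]\cong H_*(\Omega B\cM)$. By Proposition \ref{prop:structure}, $\pi_0(\cM)$ is the free monoid on $V_1$. We therefore obtain a homology equivalence
$$\Z\times\hocolim_{g\to\infty}\BDiff_\theta(V_g,D^{2n})\longrightarrow\Omega B\cM .$$
By Theorem B and (\ref{eq:genauer}), the target is $\Omega^\infty\Sigma^\infty B_+$. Restricting to one component proves Theorem A*. As in \cite{BP}, the map comes from regarding a handlebody as a morphism of $\Cob$.

Finally, let $B=BO(2n+1)\langle n\rangle$. The homotopy groups of the fibre of $\theta$ vanish in degrees at least $n$, and $(V_g,D^{2n})$ has cells only in dimension $n$, up to homotopy. So the space of $\theta$-structures on $V_g$ relative to $D^{2n}$, which is non-empty, is weakly contractible. Hence $\BDiff_\theta(V_g,D^{2n})\simeq\BDiff(V_g,D^{2n})$, compatibly with stabilization, and Theorem A follows. \qed

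\end{document}
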